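\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={6.5in,10in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\def\Re{\mathop{\mathrm{Re}}}
\def\Im{\mathop{\mathrm{Im}}}
\newcommand{\eps}{\epsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathrm{d}}

\begin{document}

\title{Critical Speeds for Stripe Invasion Fronts near Onset in the Planar Swift-Hohenberg Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the bistable Swift-Hohenberg equation, stripes can invade the quiescent state when the parameters lie outside the homoclinic snaking region. Lloyd showed that such a front selects its speed and wavenumber, provided that it exists and is transverse. His computations also revealed a dip in the selected wavenumber and a bifurcation of slow fronts to almost planar fronts. In this paper, we prove these results for the cubic-quintic equation with a small cubic coefficient, with no hypotheses on the front. We construct parallel and oblique invasion fronts and show that, to leading order, the dip occurs at $85/196$ of the Maxwell value of the bifurcation parameter. We then determine the stability of parallel fronts to long transverse waves, and find two explicit critical speeds. Below the first there is a real instability. Between the two there is a weak oscillatory instability that the Newell-Whitehead-Segel equation does not detect. Above the second, long waves are damped. Finally, we prove that a branch of almost planar invasion fronts bifurcates from the parallel front at every scaled speed below the first critical speed.
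\end{abstract}

\section{Introduction}

An interface between a periodic pattern and a stable quiescent state is typically pinned over an interval of parameters~\cite{pomeau}, and this interval is where homoclinic snaking occurs. On one side of it the interface depins and the pattern invades, one stripe at a time~\cite{bk06}. We study this process in the cubic-quintic Swift-Hohenberg (SH) equation
\begin{equation}\label{e:sh}
u_t=-(1+\Delta)^2u-\mu u+\nu u^3-u^5,\qquad (x,y)\in\R^2,\quad \mu,\nu>0.
\end{equation}
For small $\nu$, the snaking region is thin and lies near the leading-order Maxwell point $\mu_M:=27\nu^2/160$. Invasion is expected for $0<\mu<\mu_M$.

The starting point of this paper is the work of Lloyd~\cite{lloyd}. He proved that a parallel invasion front selects its speed and far-field wavenumber, assuming that the front exists, that its stripes are stable, and that it is \emph{transverse}. The last condition says that the neutral modes of the linearisation come only from translations in space and time. He also made two numerical observations. First, the selected wavenumber dips and then recovers as one moves away from the snaking region. Second, slow parallel fronts bifurcate to \emph{almost planar} fronts, which have a periodically corrugated interface and straight stripes in the far field, while fast parallel fronts appear to regain transverse stability. Finding an analytical explanation of each was posed as an open problem.

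Modulated fronts near onset have been constructed in~\cite{ce,ew,hs,dsss} and, for general directions on a hexagonal lattice, by Hilder \& Jansen~\cite{hj}. These works concern mainly the invasion of unstable states, although it is noted in~\cite{lloyd} that the method of~\cite{hs} should also give bistable fronts at leading order. Goh \& Scheel~\cite{gs} construct transverse fronts behind a moving quench, and Avery {\it et al.}~\cite{acr} prove the selection of pushed pattern-forming fronts that are steady in a moving frame. At the level of amplitude equations, the bistable front is explicit~\cite{pkk}, and the dependence of its speed on the stripe orientation is known~\cite{mnt,lloyd}. Transverse instabilities of stationary stripe interfaces were computed in~\cite{bk07,avitabile}. Closest to our stability result are the studies of Clerc, Escaff \& Rojas~\cite{cer08,cer22}, who found that flat fronts of the subcritical Newell-Whitehead-Segel (NWS) equation can be transversely unstable. We know of no earlier formula for a critical speed or for the dip, and no existence proof for almost planar invasion fronts.

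To state our results, we replace $(\mu,\nu)$ by parameters $(p,\eps)$ defined by
\begin{equation}\label{e:par}
\frac{\mu}{\mu_M}=\frac{4(1-2p)}{(2-p)^2},\qquad \eps=\frac{\sqrt{\mu_M}}{2-p},\qquad 0<p<\frac12 .
\end{equation}
As $p$ increases, $\mu$ decreases from $\mu_M$ to $0$. Let $\alpha$ be the angle between the stripes and the interface, and set
\begin{equation}\label{e:coord}
u=\Big(\frac{6\eps^2}{5}\Big)^{1/4}U,\qquad Z=\frac{\eps k(x-ct)}{\cos\alpha},\qquad \theta=k(x\cos\alpha+y\sin\alpha),\qquad R(Z)=\frac{1}{\sqrt{1+e^{2Z}}}.
\end{equation}
An \emph{invasion front} is a solution $U(Z,\theta)$ with $c>0$ that is $2\pi$-periodic in $\theta$ and converges exponentially to zero as $Z\to\infty$ and to a stationary stripe pattern as $Z\to-\infty$. We have three main results.

\begin{Theorem}[Pattern selection and the dip]\label{t:1}
Let $[p_-,p_+]\subset(0,\frac12)$ and $\alpha\in[0,\frac\pi2)$. For all sufficiently small $\nu$ and all $p\in[p_-,p_+]$, equation~(\ref{e:sh}) has an invasion front $U=2R\cos\theta+\cO(\nu)$. The front, its speed and its wavenumber are locally unique once the translations are fixed, and
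\begin{equation}\label{e:ck}
c=\frac{8p\sqrt{\mu_M}}{2-p}\cos\alpha+\cO(\nu^3),\qquad
k=1-\frac{\mu_M}{4\cos^2\alpha}\,\frac{p(3-5p)}{(2-p)^2}+\cO(\nu^3).
\end{equation}
The selected stripes are zig-zag unstable. If $p_-<\frac{6}{17}<p_+$, then $k$ attains its minimum in the interior of the interval, at $\mu=(\frac{85}{196}+o(1))\mu_M$, and the minimum is $1-9\mu_M/(224\cos^2\alpha)+\cO(\nu^3)$.
\end{Theorem}

For the parallel front ($\alpha=0$), we consider perturbations $e^{i\ell y+4\eps^2\lambda t}\phi(Z,\theta)$ with $e^{pZ}\phi\in L^2(\R\times\T)$, where $\T=\R/2\pi\mathbb{Z}$. We call the spectrum of the resulting problem for $\lambda$ the \emph{Floquet spectrum}, and count it modulo the frequency of the front. The weight discounts disturbances that the front leaves behind, such as the zig-zag modes, and so isolates the instabilities of the interface. We define
\begin{equation}\label{e:T}
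T_1=\frac{47p^3-151p^2+10p+16}{12(p+1)},\qquad T_2=\frac{(2-p)(1-7p)}{4p(p+1)} .
\end{equation}
The numerator of $T_1$ decreases from $116/27$ to $-87/8$ on $[\frac13,\frac12]$. We denote its zero there by $p_H\approx0.3868$.

\begin{Theorem}[Two critical speeds]\label{t:2}
Fix $p\in(0,\frac12)$. There are $s_1,\delta>0$ such that the following holds for all sufficiently small $\nu$. For $\ell^2=2\eps s$ with $0\le s\le s_1$, the Floquet spectrum of the parallel front lies in $\Re\lambda\le-\delta$, apart from two exponents. For $s=0$ these form a semisimple double zero, and the front is transverse. For $0<s\le s_1$:
\begin{itemize}
\item[(i)] If $p<\frac13$, one exponent is real and positive, with $\lambda=s\big(\sqrt{2p(1-3p)}+\cO(\eps+s)\big)$.
\item[(ii)] If $\frac13<p<p_H$, the exponents form a complex pair. It is unstable for $s<s_H$ and stable for $s>s_H$, where $s_H=\eps\,(T_1/|T_2|+o(1))$.
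\item[(iii)] If $p>p_H$, the exponents form a stable complex pair.
\end{itemize}
\end{Theorem}

To leading order, the two thresholds are
\[
p=\tfrac13:\quad \mu=\tfrac{12}{25}\mu_M,\quad c=\tfrac85\sqrt{\mu_M};\qquad\qquad p=p_H:\quad \mu\approx0.348\,\mu_M,\quad c\approx1.92\sqrt{\mu_M}.
\]

\begin{Theorem}[Almost planar invasion fronts]\label{t:3}
Fix $\mu/\mu_M\in(\frac{12}{25},1)$. There is $s_*>0$ such that, for all sufficiently small $\nu$, a real-analytic curve of solutions $(U(Z,\theta,\ell y),c,k,\ell)$ of~(\ref{e:sh}) bifurcates from the parallel front at $\ell^2=2\eps(s_*+o(1))$. Except at the bifurcation point, these solutions are non-constant and $2\pi/\ell$-periodic in $y$. They converge exponentially to zero as $Z\to\infty$ and to straight parallel stripes as $Z\to-\infty$.
\end{Theorem}

Near onset, then, the selection principle of~\cite{lloyd} for invading fronts holds unconditionally, and the dip and the almost planar branch are established. The theorems do not cover large $\nu$ or the immediate vicinity of the snaking region. The stability statements are spectral and concern wavenumbers $\ell^2\le2\eps s_1$ only.

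The paper is organised as follows. In \S\ref{s:stripes} we rescale the equation and construct the stripes, and in \S\ref{s:weak} we analyse the limiting amplitude equation. In \S\ref{s:method} we set up a far-field core decomposition that is uniform in $\eps$. The theorems are proved in \S\ref{s:results}, and \S\ref{s:conc} lists open problems. Two calculations are left to the appendices.

\section{Scalings and existence of stripes}\label{s:stripes}

In this section, we write~(\ref{e:sh}) in a form that has a regular limit as $\eps\to0$. We set
\[
k^2=1+2\eps q,\qquad c=4\eps\hat c\,k^{-1}\cos\alpha,\qquad \ell^2=2\eps s,\qquad Y=\ell y,
\]
and allow $U$ to depend on $Y\in\T$ only when $\alpha=0$. On the mode $e^{i(n\theta+zZ+jY)}$, the operator $-(1+\Delta)$ acts as multiplication by $2\eps a(n,z,sj^2)$, where
\begin{equation}\label{e:a}
a(n,z,r)=\frac{k^2(n^2+2n\eps z+\eps^2z^2\sec^2\alpha)-1}{2\eps}+r .
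\end{equation}
After division by $4\eps^2$, equation~(\ref{e:sh}) becomes
\begin{equation}\label{e:PU}
PU=N(U),\qquad P=a^2-i\hat cz+K,\qquad N(U)=(K-1+2p)U+\frac{4-2p}{3}U^3-\frac{3}{10}U^5 .
\end{equation}
Here $K$ is a constant added to both sides, and we use the same letter for a symbol and its Fourier multiplier. Let $m=1/P$. We define the limiting symbol by $m^0=0$ for $n\ne\pm1$ and
\[
m^0=1/P^0,\qquad P^0=(a^0)^2-i\hat cz+K,\qquad a^0=\pm z+q+r,\qquad\mbox{for } n=\pm1 .
\]

\begin{Lemma}[Symbol estimates]\label{l:m}
Fix $\alpha$, and let $(\hat c,q)$ range over a compact subset of $(0,\infty)\times\R$. If $K$ is large and $\eps$ is small, the following hold uniformly for $n\in\mathbb{Z}$, $|\Im z|\le\frac12$ and $r\ge0$.
\begin{itemize}
\item[(a)] $\Re P\ge1+\frac12(\Re a)^2$ and $|P|\ge C^{-1}(1+|a|^2+|z|)$. The same holds for $P^0$ and $a^0$.
\item[(b)] If $n\neq\pm1$, then $|m|\le C\min\{\eps,\eps^2(1+|z|)\}$. For $n=0$ we require $r$ to be bounded.
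\item[(c)] If $n=\pm1$, then $|m-m^0|\le C\eps^{2/3}$.
\item[(d)] The first two derivatives of $m$ in $(\hat c,q)$ are bounded. In the supremum norm over $(n,z,j)$, the symbol $m(n,z,sj^2)$ is analytic in $(\hat c,q,s)$ for $s>0$ and continuous in $\eps>0$.
\end{itemize}
\end{Lemma}

The proof is in Appendix~\ref{a:m}. The non-critical harmonics are controlled by the speed term $\hat cz$, which is also the source of the spectral gap in~\cite{ew}. Since the convergence $m\to m^0$ is uniform, we shall not need a centre manifold.

\begin{Lemma}[Stripes]\label{l:V}
For small $\eps$ and $|q|$, equation~(\ref{e:PU}) has a locally unique even solution $V(\theta)$ near $2\cos\theta$. It is analytic in $q$, and $V=2b(q)\cos\theta+\cO(\eps^2)$ in every Sobolev norm, where $b(q)=1+\cO(q^2)$.
\end{Lemma}
\begin{proof}
We solve $V=m(n,0,0)N(V)$ in the even subspace of $H^1(\T)$. The symbol equals $m^0$ for $n=\pm1$ and is $\cO(\eps^2(1+n^2)^{-2})$ otherwise. With $m^0$ in place of $m$, the equation reduces to $V=2b\cos\theta$ and $q^2+1-2p=(4-2p)b^2-3b^4$. At $q=0$ this has the simple root $b=1$. The implicit function theorem and bootstrapping give the result.
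\end{proof}

\section{Weakly nonlinear analysis of fronts}\label{s:weak}

With $m^0$ in place of $m$, equation~(\ref{e:PU}) forces $U=Ae^{i\theta}+c.c.$, where $A$ solves the NWS equation
\begin{equation}\label{e:nws}
(\partial_Z+iq-is\partial_Y^2)^2A+\hat cA_Z-(1-2p)A+(4-2p)|A|^2A-3|A|^4A=0 .
\end{equation}

\subsection{The planar front}

Let $\tau=1-R^2$. Then
\[
\tau'=2\tau(1-\tau),\qquad R'=-\tau R,\qquad R''=(3\tau^2-2\tau)R,\qquad R'''=-(4\tau-18\tau^2+15\tau^3)R,
\]
and $(A,\hat c,q)=(R,2p,0)$ solves~(\ref{e:nws}). This is the known explicit front~\cite{pkk}. The linearisation acts on real and imaginary parts by $L_\pm=\partial_Z^2+2p\partial_Z+W_\pm$ respectively, where
\[
W_+=2p-1+3(4-2p)R^2-15R^4,\qquad W_-=2p-1+(4-2p)R^2-3R^4 .
\]
Both operators are self-adjoint for $\langle f_1,f_2\rangle=\int f_1f_2e^{2pZ}\D Z$, with essential spectrum in $(-\infty,-p^2]$. We have $L_+R'=0$ and $L_-R=0$. As $R'$ and $R$ do not vanish, zero is the largest eigenvalue of each operator and is simple.

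All the integrals we need are moments of a beta distribution. Set $\E[f]=\langle Rf,R\rangle/\langle R,R\rangle$. Since $R^2e^{2pZ}\D Z=\frac12\tau^{p-1}(1-\tau)^{-p}\D\tau$, we have
\begin{equation}\label{e:mom}
\E[\tau^n]=\frac{p(p+1)\cdots(p+n-1)}{n!}.
\end{equation}
With $\cD f=f'+2(p-\tau)f$, one checks that
\begin{equation}\label{e:D}
L_-(Rf)=R\,\cD f',\qquad \E[f_1\cD f_2]=-\E[f_1'f_2],\qquad \cD\tau^n=2(n+p)\tau^n-2(n+1)\tau^{n+1}.
\end{equation}
We introduce
\[
\gamma=\frac{p(3p-1)}2,\qquad q_1=\frac{p(5p-3)}4,\qquad h=\frac{1-3p-3\tau}{4},\qquad h_1=\frac{5p-8}{4}\tau+\frac52\tau^2 ,
\]
and the operator $\cB=\partial_Z^3-2q_1\partial_Z$. Let $g$ be the primitive of $h$ with $\E[g]=0$, let $g_1=\int_{-\infty}^Zh_1$, and put $I=Rg_1$. By~(\ref{e:D}), $R\,\cD h=R''-\gamma R$ and $R\,\cD h_1=\cB R$. Hence
\begin{equation}\label{e:corr}
L_-(Rg)=R''-\gamma R,\qquad L_-I=\cB R .
\end{equation}
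The first identity will give the first critical speed and the second will give the dip.

\subsection{Long transverse waves}

Transverse perturbations of the planar front are governed by
\[
M(s)=\begin{pmatrix}L_+-s^2&-2s\partial_Z\\ 2s\partial_Z&L_--s^2\end{pmatrix}=M(0)+s\Pi_0-s^2 .
\]

\begin{Lemma}\label{l:M}
For small $s$, the two eigenvalues of $M(s)$ near zero have sum $T_2s^2+\cO(s^3)$ and product $2p(3p-1)s^2+\cO(s^3)$.
\end{Lemma}
\begin{proof}
The kernel of $M(0)$ is spanned by $e_1=(R',0)$ and $e_2=(0,R)$. By~(\ref{e:corr}),
\[
\Pi_0e_1=2\gamma e_2+M(0)(0,2Rg),\qquad \Pi_0e_2=-2e_1 .
\]
Thus $\Pi_0$ induces on the kernel a matrix with trace zero and determinant $4\gamma$, which gives the product. Let $Q$ be the projection onto the kernel and $S$ the inverse of $M(0)$ on its range, extended by zero. By second-order perturbation theory~\cite[\S II.2]{kato}, the coefficient of $s^2$ in the sum is
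\[
-2-\mathrm{tr}(Q\Pi_0S\Pi_0Q)=-2+4\,\frac{\langle(Rg)',R'\rangle}{\langle R',R'\rangle}=-2+4\,\frac{\E[\tau^2g-\tau h]}{\E[\tau^2]} .
\]
Since $\tau^2-\E[\tau^2]=-\frac14\cD(1+p+\tau)$, we find from~(\ref{e:mom}) and~(\ref{e:D}) that
\[
\E[\tau^2g-\tau h]=\tfrac14\E[h(1+p-3\tau)]=\tfrac1{32}(2-7p+15p^2).
\]
The coefficient is therefore $(2-15p+7p^2)/(4p(p+1))=T_2$.
\end{proof}

\section{Far-field core decomposition}\label{s:method}

In this section, we adapt the decomposition of~\cite{ms,ls,lloyd}, using the front $R$ itself as the cut-off function. For fixed $\eta\in(0,\frac12]$, let $\cX$ be the space of real functions $w(Z,\theta,Y)$, even in $Y$, with
\[
e^{-\eta Z}w\in H^2(\R\times\T^2),\qquad e^{Z/2}w\in H^2(\R\times\T^2).
\]
This is a Banach algebra of bounded functions. By the Paley-Wiener theorem, a bounded symbol that is analytic in the strip $-\eta\le\Im z\le\frac12$ acts on $\cX$, with norm controlled by its supremum. We work in one of two subspaces: functions independent of $Y$, or functions containing only odd harmonics in $\theta$. In both, Lemma~\ref{l:m} gives $m\to m^0$ in operator norm.

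We write $U=RV+w$ with $w\in\cX$. Then~(\ref{e:PU}) is equivalent to
\begin{equation}\label{e:F}
w-m\big[N(RV+w)-RN(V)\big]-B=0,\qquad \int_\R\Re(w_1)R'\,\D Z=0,
\end{equation}
apart from the second equation, which is a phase condition. In it, $w_1$ is the coefficient of $e^{i\theta}$ averaged over $Y$. The term $B=m[RN(V)-P(RV)]$ is independent of $Y$, and its $n$th harmonic has Fourier transform
\[
\widehat B_n(z)=\widehat{R'}(z)\,\frac{m(n,z,0)-m(n,0,0)}{iz}\,N(V)_n .
\]
The phase condition fixes translations in $Z$, and the evenness of $V$ fixes those in $\theta$.

We denote the left-hand sides of~(\ref{e:F}) by $F_\eps(w,\hat c,q)$, and define $F_0$ by using $m^0$ in place of $m$. The functions $R'$, $R^3-R$ and $R^5-R$ decay like $e^{2Z}$ on the left and $e^{-Z}$ on the right. Hence $F_\eps$ maps a neighbourhood of $(0,2p,0)$ in $\cX\times\R^2$ into $\cX\times\R$. By Lemmas~\ref{l:m} and~\ref{l:V}, these maps are uniformly bounded in $C^2$ and converge uniformly to $F_0$. Consequently,
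\begin{equation}\label{e:C1}
F_\eps\to F_0\quad\mbox{in }C^1,\quad\mbox{uniformly in $s$ and in }p\in[p_-,p_+].
\end{equation}
Zeros of $F_\eps$ give bounded distributional solutions of~(\ref{e:sh}), which are smooth by parabolic regularity.

We also use a standard fact about ordinary differential operators whose coefficients converge exponentially at $\pm\infty$~\cite{sandstede}. Such an operator is Fredholm in an exponentially weighted space if no root of the limiting symbols lies on the lines determined by the weights. Its index, kernel and generalised kernel are unchanged when the weights move without crossing a root.

\section{Results}\label{s:results}

\subsection{Parallel and oblique invasion fronts: proof of Theorem~\ref{t:1}}\label{s:p1}

We work with functions independent of $Y$. We have $F_0(0,2p,0)=0$. The derivative of $F_0$ there is block triangular and acts as the identity on the harmonics $n\ne\pm1$. Since $b'(0)=0$, it is invertible if and only if
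\[
(\psi_1,\psi_2,\delta\hat c,\delta q)\mapsto\Big(L_+\psi_1+\delta\hat c\,R',\ \ L_-\psi_2+2\,\delta q\,R',\ \ \int\psi_1R'\,\D Z\Big)
\]
is a bijection from weighted $H^4\times H^4\times\R^2$ onto weighted $H^2\times H^2\times\R$, with the weights of $\cX$.

At $+\infty$, both $L_\pm$ have the spatial exponents $-1$ and $1-2p$. At $-\infty$, the exponents are $2$ and $-2-2p$ for $L_+$, and $0$ and $-2p$ for $L_-$. Hence $L_+$ has index $0$, with kernel spanned by $R'$ and range $\{f:\langle f,R'\rangle=0\}$. The operator $L_-$ has index $-1$, with trivial kernel and range $\{f:\langle f,R\rangle=0\}$. As $\langle R',R'\rangle\ne0$ and $\langle R',R\rangle=-p\langle R,R\rangle\ne0$, the map is a bijection.

By~(\ref{e:C1}) and the contraction mapping principle, there is a ball about $(0,2p,0)$, independent of $\eps$, in which $F_\eps$ has exactly one zero. This is the local uniqueness asserted in the theorem. The distance from the zero to any point of the ball is at most a constant times the norm of $F_\eps$ at that point. Uniqueness also shows that the front inherits the symmetry $U(Z,\theta+\pi)=-U(Z,\theta)$, so it contains only odd harmonics.

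To obtain the expansion, we put $\tilde\eps=\eps\sec^2\alpha$ and evaluate $F_\eps$ at
\[
w=\tilde\eps\,(iIe^{i\theta}+c.c.),\qquad \hat c=2p,\qquad q=\tilde\eps q_1 .
\]
The phase condition holds, and the first component of $F_\eps$ is $m[PU-N(U)]$. For $n=1$,
\begin{equation}\label{e:aexp}
a=z+\tilde\eps\,(q_1+\tfrac12z^2)+\cO\big(\eps^2(1+|z|)^2\big),
\end{equation}
so that $-a^2=\partial_Z^2-i\tilde\eps\cB+\cO(\eps^2)$ on smooth functions. By Lemma~\ref{l:V} and~(\ref{e:corr}), the first harmonic of $N(U)-PU$ is
\[
i\tilde\eps\,(L_-I-\cB R)+\cO(\eps^2)=\cO(\eps^2).
\]
The other harmonics are bounded in weighted $H^3$, because those of $V$ are $\cO(\eps^2)$. By Lemma~\ref{l:m}(b), their image under $m$ is $\cO(\eps^2)$ in $\cX$. The true front therefore satisfies
\begin{equation}\label{e:exp}
U=(R+i\tilde\eps I)e^{i\theta}+c.c.+\cO(\eps^2),\qquad \hat c=2p+\cO(\eps^2),\qquad q=\tilde\eps q_1+\cO(\eps^2).
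\end{equation}
The error in $U$ is $R(V-2\cos\theta)$ plus a term of size $\cO(\eps^2)$ in $\cX$. Since $k=1+\eps q+\cO(\eps^4)$, we obtain~(\ref{e:ck}).

The derivative of $p(3-5p)/(2-p)^2$ is $(6-17p)/(2-p)^3$. The maximum of this function is thus $9/56$, attained only at $p=6/17$, where $\mu/\mu_M=85/196$. As $k$ is continuous in $\mu$ by Lemma~\ref{l:m}(d), the statement about the dip follows.

Finally, the linearisation of~(\ref{e:sh}) about the stripes is self-adjoint. For a perturbation with wavenumber $\ell$ along the stripes, its Rayleigh quotient at $V'$ is
\[
2\ell^2\,\frac{\sum_n n^2(1-n^2k^2)|V_n|^2}{\sum_n n^2|V_n|^2}-\ell^4 .
\]
In the numerator, the terms $n=\pm1$ are positive and of exact order $\eps^2$, while the rest contribute $\cO(\eps^4)$. The quotient is positive for small $\ell\neq0$, so the stripes are zig-zag unstable. \hfill$\square$

\subsection{Transverse stability: proof of Theorem~\ref{t:2}}\label{s:p2}

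Let $\alpha=0$ and $\cY=L^2(\R\times\T;e^{2pZ}\D Z\,\D\theta)$. The Floquet spectrum is the spectrum in $\cY$ of
\[
\cL_\eps(s)=-P+N'(U),
\]
where $P$ is taken at $r=s$ and has its maximal domain. Multiplication by $e^{i(\theta-Z/\eps)}$ leaves $a$ unchanged and shifts the spectrum by $i\hat c/\eps$. We may therefore assume that $|\Im\lambda|\le\hat c/(2\eps)$.

{\bf Large exponents.} Suppose that $\Re\lambda\ge-1$ and that $|P+\lambda|\le2\sup|N'(U)|$ for some $n$ and $z=\xi+ip$. By Lemma~\ref{l:m}(a), the quantities $a$, $\Re\lambda$ and $\Im\lambda-\hat c\xi$ are bounded. The first bound gives $n+\eps\xi=\pm1+\cO(\eps)$, and the last gives $|\eps\xi|\le\frac12+\cO(\eps)$. Hence $n=\pm1$, and both $\xi$ and $\lambda$ are bounded. For all other $\lambda$ with $\Re\lambda\ge-1$, a Neumann series inverts $\lambda-\cL_\eps(s)$. The spectrum in $\Re\lambda\ge-1$ thus lies in a disc independent of $\eps$.

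{\bf Bounded exponents.} We have
\begin{equation}\label{e:res}
(\lambda-\cL_\eps(s))^{-1}=\big[1-m(N'(U)-\lambda)\big]^{-1}m .
\end{equation}
The bracket converges in norm to $1-m^0(N'(2R\cos\theta)-\lambda)$. This limit is block triangular and is invertible exactly when $\lambda-M(s)$ is. On compact subsets of the resolvent set of $M(s)$, the resolvent~(\ref{e:res}) therefore converges in norm to that of $M(s)$, extended by zero on the harmonics $n\ne\pm1$.

Zero is an isolated double eigenvalue of $M(0)$, and the rest of its spectrum is negative. So for small $s_1$, $\delta$ and $\eps$, the spectrum of $\cL_\eps(s)$ in $\Re\lambda>-\delta$ consists of two eigenvalues, with a Riesz projection $Q_\eps(s)$ of rank two.

The functions $e_1=U_Z$ and $e_2=U_\theta$ are independent elements of the kernel of $\cL_\eps(0)$, so the double zero at $s=0$ is semisimple. The same argument applies with the weight $e^{-\eta|Z|}$ for $\eta<\min\{2p,1-2p\}$. Indeed, the multipliers act on that space by duality, and zero remains an isolated simple eigenvalue of each of $L_\pm$. This is transversality in the sense of~\cite[Hypothesis 3]{lloyd}.

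{\bf The critical pair.} Let $\Sigma_\eps(s)$ and $\Delta_\eps(s)$ be the sum and product of the two eigenvalues. Both are real for real $s$. We have
\[
\cL_\eps(s)=\cL_\eps(0)+s\Pi-s^2,\qquad \Pi=-2a|_{r=0},
\]
and $m\Pi$ is uniformly bounded by Lemma~\ref{l:m}(a). Hence $\Sigma_\eps$ and $\Delta_\eps$ are analytic and uniformly bounded on a fixed disc about $s=0$. For real $s\ge0$ they converge to the corresponding quantities for $M(s)$, and by Vitali's theorem so do their Taylor coefficients.

Let $\kappa=(\kappa_{ij})$ be the matrix of $Q_\eps(0)\Pi$ in the basis $e_1,e_2$. We show in Appendix~\ref{a:T} that
\begin{equation}\label{e:kappa}
\mathrm{tr}\,\kappa=\eps T_1+\cO(\eps^2),\qquad \det\kappa=2p(3p-1)+\cO(\eps^2).
\end{equation}
Together with Lemma~\ref{l:M}, this gives
\[
\frac{\Sigma_\eps(s)}{s}=\eps T_1+\cO(\eps^2)+(T_2+o(1))s+\cO(s^2),\qquad
\frac{\Delta_\eps(s)}{s^2}=2p(3p-1)+\cO(\eps^2+s),
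\]
where the terms $\cO(\eps^2)$ and $o(1)$ in the first formula do not depend on $s$.

The eigenvalues are the roots of $\lambda^2-\Sigma_\eps\lambda+\Delta_\eps$. If $p<\frac13$, then $\Delta_\eps<0$ and (i) follows. If $p>\frac13$, then $\Sigma_\eps^2<4\Delta_\eps$ once $s_1$ and $\eps$ are small, so the roots are complex with real part $\Sigma_\eps/2$. In this range $T_2<0$, and so $\Sigma_\eps(s)/s$ is strictly decreasing on $[0,s_1]$. Its value at $s=0$ has the sign of $T_1$, which proves (ii) and (iii). \hfill$\square$

\subsection{Almost planar invasion fronts: proof of Theorem~\ref{t:3}}

Here $p<\frac13$. By Lemma~\ref{l:M}, we may choose $s_1$ so that $M(s_1)$ has exactly one eigenvalue in $[0,\infty)$, and that it is simple and positive. We shall locate a wavenumber at which the number of positive eigenvalues changes parity, and then use the classical degree argument of Krasnosel'skii; see~\cite{kielhofer}.

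{\bf Change of weights.} Let $r\ge s_1$ and $\lambda\ge0$. After conjugation by $e^{\sigma Z}$, the limits of $M(r)$ at $\pm\infty$ have symbols with Hermitian part
\[
-\begin{pmatrix}\xi^2+r^2&2i\xi r\\-2i\xi r&\xi^2+r^2\end{pmatrix}+\sigma^2-2p\sigma+\mathrm{diag}(W_+,W_-)(\pm\infty),\qquad \xi\in\R .
\]
At $+\infty$ this is at most $(\sigma-1)(\sigma+1-2p)$, which is negative for $\sigma\in[p,\frac12]$. At $-\infty$ the potential is $\mathrm{diag}(-G,0)$ with $G=4+4p$. The first and last terms then sum to a matrix with trace $-2(\xi^2+r^2)-G$ and determinant $(\xi^2-r^2)^2+G(\xi^2+r^2)$, which is therefore at most $-2s_1^2/(s_1^2+2)$.

We fix $\eta<s_1^2/(s_1^2+2)$. The Hermitian part at $-\infty$ is then negative for all $\sigma\in[-\eta,p]$. It follows that $M(r)-\lambda$ is Fredholm, with the same index, kernel and generalised kernel for the weights of $\cX$ as for that of $\cY$. The index is zero because the operator is invertible for large $\lambda$.

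{\bf A change of parity.} Since $r\le|a^0|+|z|+|q|$, Lemma~\ref{l:m}(a) gives
\begin{equation}\label{e:large}
|P^0+\lambda|\ge C^{-1}r\qquad\mbox{for }\lambda\ge0 .
\end{equation}
By a Neumann series, $M(r)$ has no eigenvalue in $[0,\infty)$ when $r$ is large. By the analytic Fredholm theorem, the set $\mathcal{S}$ of $r\ge s_1$ for which $M(r)$ has a kernel is then finite.

For $r\notin\mathcal{S}$, let $\pi(r)$ be $-1$ raised to the number of positive eigenvalues of $M(r)$, counted with algebraic multiplicity. Real eigenvalues are bounded above and non-real ones occur in conjugate pairs, so $\pi$ is locally constant. We have $\pi(s_1)=-1$, and $\pi(r)=1$ for large $r$. Let $s_*$ be the \emph{largest} point of $\mathcal{S}$ at which $\pi$ changes sign.

Near $(r_0,0)$ with $r_0\in\mathcal{S}$, Lyapunov-Schmidt reduction of $M(r)-\lambda$ yields a real-analytic determinant $d_{r_0}(r,\lambda)$. Its zeros in $\lambda$ are the eigenvalues, with their multiplicities. Fix a small $\lambda_0>0$. For $r\neq r_0$ near $r_0$, the sign of $d_{r_0}(r,0)\,d_{r_0}(r,\lambda_0)$ is the parity of the number of eigenvalues in $(0,\lambda_0)$, while the parity of the number in $(\lambda_0,\infty)$ is constant. Hence $d_{r_0}(r,0)$ changes sign at $r_0$ exactly when $\pi$ does.

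{\bf Bifurcation.} We now consider $F_\eps$ on functions of $(Z,\theta,Y)$ with odd harmonics in $\theta$, and treat $s$ as the parameter. The parallel front is a zero for every $s$. At $\eps=0$, the derivative at this zero is block diagonal with respect to the modes $\cos jY$. The block $j=0$ is invertible by \S\ref{s:p1}. For $j\ge1$ the block is equivalent to $M(j^2s)$, up to an identity on the higher harmonics, and by~(\ref{e:large}) it equals $1+\cO(j^{-2})$. The derivative is therefore Fredholm of index zero. At $s=s_*$, its kernel comes from the finitely many $j$ with $j^2s_*\in\mathcal{S}$.

By~(\ref{e:C1}), Lyapunov-Schmidt reduction about the parallel front can be carried out uniformly for small $\eps$ and $s$ near $s_*$. It yields a finite-dimensional equation $f_\eps(\zeta,s)=0$ with $f_\eps(0,s)=0$, and
\[
\det\partial_\zeta f_\eps(0,s)\to\det\partial_\zeta f_0(0,s)=\prod_{j:\,j^2s_*\in\mathcal{S}}d_{j^2s_*}(j^2s,0)\qquad\mbox{as }\eps\to0,
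\]
where the equality holds up to a non-vanishing factor. By the choice of $s_*$, the factor $j=1$ changes sign at $s_*$ and no other factor does. So for each small $\delta'>0$ and all small $\eps$, the determinant of $\partial_\zeta f_\eps(0,s)$ has opposite signs at $s=s_*\pm\delta'$.

If the zeros of $f_\eps$ with $\zeta\ne0$ did not accumulate on $\{0\}\times[s_*-\delta',s_*+\delta']$, the Brouwer degree of $f_\eps(\cdot,s)$ on a small ball would be the same at the two ends. This is impossible, so they accumulate at some point $(0,s_\eps)$. As $\delta'$ is arbitrary, we can take $s_\eps\to s_*$.

For fixed $\eps>0$, the map $f_\eps$ is real-analytic by Lemma~\ref{l:m}(d), so the set $\{f_\eps=0,\ \zeta\neq0\}$ is semianalytic. The curve selection lemma~\cite{loj} states that any point in the closure of such a set is the endpoint of a real-analytic arc that otherwise lies in the set. This gives the branch. Its solutions depend on $Y$, because the parallel front is the only $Y$-independent zero nearby. They have the stated limits because $w\in\cX$. \hfill$\square$

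\section{Conclusion}\label{s:conc}

{\bf Summary.} For small $\nu$, we have constructed parallel, oblique and almost planar invasion fronts, located the dip in the selected wavenumber, and found the speeds at which the long-wave stability of the interface changes. The dip and the second critical speed both come from the first correction to the NWS equation. In the cubic-quintic equation the dip therefore appears at algebraic order, at a fixed fraction of the Maxwell point, and exponential asymptotics are not needed to explain it.

The computations in~\cite{lloyd} were made at values of $\nu$ that our theorems are not known to cover, but they are consistent with our results. The dip there deepens as the stripes become more oblique, and the selected stripes of parallel fronts are zig-zag unstable throughout the bistable region. At $\nu=1.25$, almost planar fronts with $\ell=0.5$ bifurcate at $\mu\approx0.18$. This lies inside the interval $0.127<\mu<0.264$ suggested by Theorem~\ref{t:3}.

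{\bf Open Problems.} We have not excluded instabilities with $\ell^2>2\eps s_1$ for $p>p_H$, and so have not proved that fast fronts are stable to all transverse perturbations. Nor have we determined the direction, fold or stability of the almost planar branch, or shown that no such fronts exist for $\mu<\frac{12}{25}\mu_M$. The crossing in Theorem~\ref{t:2}(ii) suggests a further family of fronts whose corrugation oscillates slowly in time. It would be interesting to construct these. Extending the existence theory to large $\nu$ and up to the edge of the snaking region lies beyond the method used here.

\appendix

\section{Appendix: Proof of Lemma~\ref{l:m}}\label{a:m}

(a) Write $z=\xi+i\sigma$ and $X=n\cos\alpha+\eps\xi\sec\alpha$. Then
\[
n^2+2n\eps z+\eps^2z^2\sec^2\alpha=(X+i\eps\sigma\sec\alpha)^2+n^2\sin^2\alpha .
\]
Hence $\Im a=k^2\sigma X\sec\alpha$. Since $r\geq0$, we also have $k^2X^2\le C+2\eps\Re a$. It follows that
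\[
(\Im a)^2\le C(1+\eps|\Re a|)\le C'+\tfrac12(\Re a)^2 .
\]
As $\Re P=(\Re a)^2-(\Im a)^2+\hat c\sigma+K$, the first bound holds for large $K$, and $1+|a|^2\le C\Re P$. The second bound follows from $\hat c|\xi|\le|\Im P|+|a|^2$. For $P^0$ the argument is the same, with $|\Im a^0|\le\frac12$.

(b) There is $\delta_0>0$ such that $|\eps\xi|\le\delta_0$ implies $\Re a\ge1/(2\eps)$ when $|n|\ge2$, and $\Re a\le-1/(4\eps)$ when $n=0$ and $r$ is bounded. In these cases $|m|\le C\eps^2$. If $|\eps\xi|>\delta_0$, then $|m|\le C/|\xi|\le C\eps\le C\eps^2|\xi|$, with $C$ increasing from one inequality to the next.

(c) For $n=\pm1$, we have $a-a^0=\pm2\eps qz+\frac12\eps k^2z^2\sec^2\alpha$. By (a),
\[
|m-m^0|\le\frac{|a-a^0|\,(|a|+|a^0|)}{|P|\,|P^0|}\le C\eps(1+|z|)^{1/2},\qquad |m-m^0|\le\frac{C}{1+|z|}.
\]
We use the first bound for $|z|\le\eps^{-2/3}$ and the second otherwise.

(d) The symbol $a$ is affine in $q$, with $\partial_qa=n^2+2n\eps z+\eps^2z^2\sec^2\alpha$. By the formulas in (a), $|\partial_qa|\le C(1+\eps|a|)$. So $P$ is a polynomial in $(\hat c,q)$ whose derivatives are bounded by $C|P|$. For fixed $\eps>0$ we also have $sj^2\le|a|+C/\eps$, so the derivatives involving $s$ are bounded by $C_\eps|P|$, locally uniformly in $s>0$. The derivative bounds and analyticity of $m$ follow from a geometric series.

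Finally, $|P|\to\infty$ as $|n|+|z|+r\to\infty$, locally uniformly in $\eps>0$, which gives continuity in $\eps$. The same reasoning shows that $m^0(n,z,sj^2)$ is continuous in $s>0$. \hfill$\square$

\section{Appendix: Proof of~(\ref{e:kappa})}\label{a:T}

We write $\cL=\cL_\eps(0)$ and $Q=Q_\eps(0)$, so that $Q\cL=0$. By~(\ref{e:res}), $\|Q\rho\|\le C\|m\rho\|$. To find $\kappa$ with error $\cO(\eps^2)$, it is therefore enough to find functions $\phi_j$ and numbers $\tilde\kappa_{ij}$ with
\begin{equation}\label{e:approx}
m\Big(\cL\phi_j+\Pi e_j-\sum_i\tilde\kappa_{ij}e_i\Big)=\cO(\eps^2)\quad\mbox{in }\cY .
\end{equation}
We take $\phi_j=\psi_je^{i\theta}+c.c.$, where all derivatives of $\psi_j$ lie in the weighted space. Since $m$ and $m\Pi$ are bounded, (\ref{e:exp}) allows us to replace $U$ by $Ae^{i\theta}+c.c.$ with $A=R+i\eps I$, and $e_1,e_2$ by the functions with amplitudes $A'$ and $iA$. The higher harmonics in~(\ref{e:approx}) are then $\cO(\eps^2)$ by Lemma~\ref{l:m}(b).

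Put $W=W_+-W_-$. On the first harmonic, (\ref{e:aexp}) gives, up to $\cO(\eps^2)$,
\begin{align*}
\Pi&=2i\partial_Z+\eps(\partial_Z^2-2q_1),\\
\cL(v_1+iv_2)&=L_+v_1+iL_-v_2+\eps(\cB+Wg_1)v_2+i\eps(Wg_1-\cB)v_1 .
\end{align*}

For $e_2$, we have $\Pi(iA)=-2A'+i\eps(R''-2q_1R)+\cO(\eps^2)$. By~(\ref{e:corr}), we may take $\psi_2=-i\eps Rg$, which gives
\[
\tilde\kappa_{12}=-2,\qquad \tilde\kappa_{22}=\eps(\gamma-2q_1)=\eps(p-p^2).
\]

For $e_1$, we have $\Pi A'=2iR''+\eps(\cB R-2I'')+\cO(\eps^2)$. We take $\psi_1=-2iRg+\eps v$ with $v$ real, $\tilde\kappa_{21}=2\gamma$ and $\tilde\kappa_{11}=\eps\beta$. The terms of order one cancel by~(\ref{e:corr}). Those of order $\eps$ cancel if
\[
L_+v=\beta R'-\cB R+2(I''-\gamma I)+2(\cB+Wg_1)(Rg).
\]
This has a solution $v$, with all derivatives in the weighted space, exactly when the right-hand side is orthogonal to $R'$. Now
\begin{align*}
\cB R&=R\,\cD h_1,\qquad I''-\gamma I=R\,(g_1\cD h+h_1'-2\tau h_1),\\
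\cB(Rg)&=R\,(g\,\cD h_1+H),\qquad H:=(9\tau^2-6\tau-2q_1)h-3\tau h'+h'' .
\end{align*}
The orthogonality condition thus reads
\[
\beta\,\E[\tau^2]=\E\big[-\tau\cD h_1+2\tau(h_1'-2\tau h_1)+2\tau H\big]+2\,\E\big[\tau g_1\cD h+\tau g\,\cD h_1+\tau Wgg_1\big].
\]
We have $\tau W=4\tau(1-\tau)(3\tau-1-p)=-\cD\tau'$. Integrating by parts with~(\ref{e:D}), the last expectation equals
\[
\E\big[-h(\tau'g_1+\tau h_1)-h_1(\tau'g+\tau h)+\tau'(hg_1+h_1g)\big]=-2\,\E[\tau hh_1].
\]
The primitives $g$ and $g_1$ have cancelled, and only polynomials in $\tau$ remain. With $h_0=(1-3p)/4$ and $b_1=(5p-8)/4$, these are
\begin{align*}
-\tau\cD h_1&=(4-2q_1)\tau^2-18\tau^3+15\tau^4,\\
2\tau(h_1'-2\tau h_1)&=4b_1\tau^2+(20-8b_1)\tau^3-30\tau^4,\\
2\tau H&=-4q_1h_0\tau+(3q_1-12h_0-6)\tau^2+(18h_0+36)\tau^3-\tfrac{69}2\tau^4,\\
-4\tau hh_1&=-4h_0b_1\tau^2+(3b_1-10h_0)\tau^3+\tfrac{15}2\tau^4 .
\end{align*}
Their sum is
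\[
(3p-1)q_1\tau+(5p^2+6p-11)\tau^2+(50-\tfrac{49}4p)\tau^3-42\tau^4 ,
\]
and~(\ref{e:mom}) gives
\[
\beta=\frac{p(3p-1)(5p-3)}{2(p+1)}+\frac{16-36p-31p^2}{12}.
\]
Hence $\beta+p-p^2=T_1$. Since $\det\tilde\kappa=4\gamma+\cO(\eps^2)$, this proves~(\ref{e:kappa}). \hfill$\square$

\end{document}
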